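# Scaling in erosion of landscapes beyond one loop: two-loop counterterm, fixed points to all orders and their infrared stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pastor-Satorras–Rothman model of erosion involves infinitely many coupling constants. Antonov and Kakin derived its one-loop counterterm and found a surface of fixed points. We obtain the two-loop counterterm in closed form and show that the surface survives in every order of the expansion in $\varepsilon=2-d$. We determine the region of the surface on which the fixed-point function is defined for all heights. This region is connected and is labelled by the large-field law of the nonlinearity. Its interior points attract all nonlinearities with the same law, and their critical exponents and a family of correction exponents are found to all orders. Finally, for $d=2$, weak noise and a nonlinearity of small slope, we prove that the stochastic equation itself obeys the renormalization group equation to any prescribed number of loops, with a bound on the remainder.

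## 1. Introduction and description of the model

Eroded terrain is statistically self-affine over wide ranges of scales. One would like to derive its exponents from a coarse-grained equation fixed by symmetry and conservation of material. For a surface with a given mean tilt, Pastor-Satorras and Rothman [1, 2] proposed

$$\partial_t h=\nu_\perp\partial_\perp^2h+\partial_\parallel^2U(h)+f,\qquad U(h)=\nu_\parallel h+V(h).\tag{1.1}$$

Here $h(t,\mathbf x)$ is the height, $\partial_\parallel$ acts along the slope, and $\partial_\perp$ acts in the other $d-1$ directions. The noise is Gaussian, with zero mean and

$$\langle f(t,\mathbf x)f(t',\mathbf x')\rangle=2\delta(t-t')\,\delta^{(d)}(\mathbf x-\mathbf x').\tag{1.2}$$

The original analysis kept only the cubic term of $V$. Antonov and Kakin [3] showed that renormalization near the critical dimension $d=2$ generates all powers of $h$. Using the method of [4], they calculated the one-loop counterterm and found a two-dimensional surface of fixed points. They conjectured that it contains infrared (IR) attractive regions.

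Duclut and Delamotte [5] studied odd $V$ by the nonperturbative renormalization group (RG), in the lowest order of the derivative expansion. They found a line of fixed points and related the exponents to the large-field behaviour. They examined stability numerically, for static noise, and reported that the stability eigenvalues did not converge.

For the isotropic analogue of (1.1), Bernard, Fedorenko, Le Doussal and Rosso [6] recognized the one-loop flow as a nonlinear diffusion equation. They classified its even fixed points, analysed their stability, and conjectured that higher loops leave the exponents unchanged. Extensions to moving media [7, 8] also stop at one loop. We know of no calculation beyond that order for these models. Leading-order RG flows have been derived rigorously for other critical equations, notably by Dunlap and Gu [9] and by Dunlap and Graham [10].

The paper is arranged as follows.

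In sections 2 and 3 we formulate the theory around an arbitrary constant height and find the structure of the RG equation in every order.

In section 4 we calculate its two-loop term, equation (4.7). This gives all the $\beta$-functions at two loops.

In section 5 we settle the stability question of [3] and construct the fixed points to all orders. If $U'(h)\simeq A_\pm|h|^{m-1}$ as $h\to\pm\infty$, with $m>0$, the roughness exponent is $2\varepsilon/(m+3)$ with no higher-order corrections. This value is implicit in the approximation of [5]. Its exactness is the analogue, order by order in $\varepsilon$, of the conjecture of [6].

In section 6 we leave perturbation theory. For $d=2$, weak noise and small $\sup|V'|$, we prove that the $N$-loop RG equation holds for the stochastic problem, for every $N$.

Open problems are listed in section 7.

## 2. Field theoretic formulation of the model

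We set $\nu_\perp=1$ and write $U_0$ for the bare function. The problem (1.1), (1.2) corresponds to the action [11, 12]

$$S=h'h'+h'\{-\partial_th+\partial_\perp^2h+\partial_\parallel^2U_0(h)-M(h-\rho)\},\tag{2.1}$$

with integrations implied. We have added a mass $M$ as an IR regulator. It also fixes $\langle h\rangle=\rho$.

The response field enters the vertex only as $\partial_\parallel^2h'$. To lowest order in gradients, the interaction part of the 1-irreducible generating functional is therefore $(\partial_\parallel^2h')\,U_{\rm eff}(h)$, where

$$U_{\rm eff}(\rho)=\langle U_0(h)\rangle$$

is a stationary average.

Put $u=U_0'(\rho)$, rescale $x_\parallel$ by $\sqrt u$, and write $h=\rho+u^{-1/4}\psi$. Then

$$\partial_t\psi=(\partial^2-M)\psi+\partial_\parallel^2\mathcal N+f,\qquad 
\mathcal N=\sum_{n\ge2}\frac{a_n\psi^n}{n!},\qquad a_n=\frac{U_0^{(n)}(\rho)}{u^{(n+3)/4}},\tag{2.2}$$

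$$U_{\rm eff}=U_0+u^{3/4}\langle\mathcal N\rangle .\tag{2.3}$$

## 3. UV divergences and renormalization

We use the following result of [3]. At $d=2$, the only superficially divergent 1-irreducible functions are $\langle h'h\dots h\rangle$, and they diverge logarithmically once the external $k_\parallel^2$ is extracted. Hence only $U_0$ is renormalized. The counterterms do not depend on $M$, and they are fixed by requiring $U_{\rm eff}$ to be finite.

A $p$-loop diagram of (2.3) carries a product $\prod a_{n_i}$ with $\sum(n_i-1)=2p-1$. It is therefore a combination of the monomials

$$(U')^{1-p/2}\prod_i\frac{U^{(n_i)}}{U'},\qquad n_i\ge2,\qquad\sum_i(n_i-1)=2p-1.\tag{3.1}$$

We call such combinations *expressions of type $p$*. The variation of an expression of type $p$ along one of type $p'$ has type $p+p'$.

Only the transverse dimension is continued, so the powers of $U'$ in (3.1) do not depend on $\varepsilon$. Minimal subtraction therefore commutes with shifts of $\rho$, and the $p$-loop counterterm has type $p$. Let $\mu$ be a transverse renormalization mass and $a=1/4\pi$. At fixed $U_0$, the renormalized function obeys

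$$-\mu\partial_\mu U=\sum_{p\ge1}(a\mu^{-\varepsilon})^p\,b_p[U],\tag{3.2}$$

where $b_p$ has type $p$ and is independent of $\varepsilon$.

The couplings of [3] are defined by $\nu_\parallel=U'(0)$ and

$$U(h)-U(0)=\nu_\parallel^{3/4}\mu^{-\varepsilon/2}\,\mathcal U(y),\qquad \mathcal U=y+\sum_{n\ge2}\frac{g_ny^n}{n!},\qquad y=\nu_\parallel^{1/4}\mu^{\varepsilon/2}h.$$

Let $r_n^{(p)}=\partial_y^nb_p[\mathcal U]\big|_{y=0}$. Expanding (3.2) in $h$ gives $\gamma_\parallel=-\mu\partial_\mu\ln\nu_\parallel$ and $\beta_n=\mu\partial_\mu g_n$ in the form

$$\gamma_\parallel=\sum_pa^pr_1^{(p)},\qquad
\beta_n=-\frac{n-1}2\varepsilon g_n+\frac{n+3}4\gamma_\parallel g_n-\sum_pa^pr_n^{(p)}.\tag{3.3}$$

## 4. Two-loop expressions for the counterterm and RG functions

### 4.1. Reduction to two integrals

Only equal-time averages enter (2.3), so no frequency integrals are needed. Let $E_i=k_i^2+M$, $k_1+k_2+k_3=0$ and $\Sigma=E_1+E_2+E_3$. Stationarity of the second and third moments of (2.2) gives

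$$(k^2+M)\langle\psi\psi\rangle_k=1-k_\parallel^2\langle\mathcal N\psi\rangle_k,$$

$$\langle\psi_{k_1}\psi_{k_2}\psi_{k_3}\rangle=-a_2Q+\dots,\qquad Q=\frac1\Sigma\sum_{\rm cyclic}\frac{k_{1\parallel}^2}{E_2E_3}.$$

With the measure $d^dk/(2\pi)^d$ for each independent momentum, define

$$I=\int\frac1{E_1}=\frac{\Gamma(\varepsilon/2)M^{-\varepsilon/2}}{(4\pi)^{d/2}},\qquad J=\iint Q,\qquad K=\iint\frac{k_{1\parallel}^2}{E_1}Q .$$

Integration by parts gives $\int k_{1\parallel}^2/E_1^2=I/2$. To the required order,

$$\langle\psi^2\rangle=I-\tfrac14a_3I^2+\tfrac12a_2^2K,\qquad\langle\psi^3\rangle=-a_2J,\qquad\langle\psi^4\rangle=3I^2,$$

and hence

$$\langle\mathcal N\rangle=\tfrac12a_2I+\tfrac18a_4I^2-a_2a_3\left(\tfrac18I^2+\tfrac16J\right)+\tfrac14a_2^3K.\tag{4.1}$$

### 4.2. Calculation of the integrals

Exponentiate all denominators, so that line $i$ carries $e^{-t_iE_i}$, and put $\Delta=t_1t_2+t_2t_3+t_3t_1$. The momentum integral produces $(4\pi)^{-d}\Delta^{-d/2}$, with the Gaussian averages

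$$\overline{k_{1\parallel}^2}=\frac{t_2+t_3}{2\Delta},\qquad\overline{k_{1\parallel}k_{2\parallel}}=-\frac{t_3}{2\Delta}.$$

The two terms of $K$ are

$$\frac{k_{1\parallel}^4}{E_1E_2E_3\Sigma},\qquad\frac{2k_{1\parallel}^2k_{2\parallel}^2}{E_1^2E_3\Sigma}.$$

The first has the weight $\min_i t_i$. The second has the weight $t_1-t_2$ on the domain $t_2<t_1,t_3$. Relabel the parameters so that $t_1<t_2<t_3$. Then $J$ and $K$ are the integrals over this sector of $(4\pi)^{-d}\Delta^{-d/2}e^{-M\sum t_i}$ multiplied, respectively, by

$$\frac{3(t_2+t_3)}\Delta,\qquad
\frac{6t_1(\Delta+\sum t_i^2)+(t_2-t_1)(\Delta+3t_3^2)+(t_3-t_1)(\Delta+3t_2^2)}{2\Delta^2}.$$

Substitute $t_2=\xi t_3$ and $t_1=\xi\theta t_3$, put $P=1+\theta+\xi\theta$, and integrate over $t_3$. Both integrals take the form

$$\frac{\Gamma(\varepsilon)M^{-\varepsilon}}{(4\pi)^d}\int_0^1\!\!\int_0^1d\xi\,d\theta\;\xi^{-1+\varepsilon/2}P^{\varepsilon/2}(1+\xi+\xi\theta)^{-\varepsilon}F,\tag{4.2}$$

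with

$$F_J=\frac{3(1+\xi)}{P^2},\qquad F_K=\frac{2(1+\xi)}{P^2}+\frac{\xi\theta\,[-1+2(1+\xi)\theta+3\xi\theta^2]}{P^3}.$$

The prefactor in (4.2) equals $\frac\varepsilon4I^2[1+O(\varepsilon^2)]$. Write $\ell=\ln(4/3)$.

For $F=(1+\xi)/P^2$, we subtract the integrand at $\xi=0$ and use $\int_0^1F\,d\theta=(1+\xi)/(2+\xi)$. Up to $O(\varepsilon)$, the double integral is

$$\frac2\varepsilon\int_0^1(1+\theta)^{-2+\varepsilon/2}d\theta+\int_0^1\frac{d\xi}{2(2+\xi)}=\frac1\varepsilon+\frac{1-\ell}2 .$$

The second term of $F_K$ can be integrated at $\varepsilon=0$. Using $P$ in place of $\xi$, it gives

$$\int_0^1d\theta\int_{1+\theta}^{1+2\theta}dP\left[\frac{2+3\theta}{P^2}-\frac{3(1+\theta+\theta^2)}{P^3}\right]=\frac\ell4 .$$

Up to finite terms, therefore,

$$J=\tfrac34I^2\left[1+\tfrac\varepsilon2(1-\ell)\right],\qquad K=\tfrac12I^2\left[1+\tfrac\varepsilon2\left(1-\tfrac34\ell\right)\right].\tag{4.3}$$

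The simple poles can be checked as follows. With $n$ parallel directions, $J$ is multiplied by $n$, and $F_K$ is replaced by

$$\tfrac13n(n+2)F_K+\tfrac13n(n-1)\frac{1+\xi-2\xi\theta}{P^2}.$$

Since $\iint\theta P^{-2}d\xi\,d\theta=\ell/2$, this gives

$$K=\tfrac18I^2\left[n(n+1)(2+\varepsilon)-\tfrac32n^2\varepsilon\ell\right].$$

For $n=d$ we have $k_1^2/E_1=1-M/E_1$, so $K=J-M\iint Q/E_1$. The last integral diverges only when $k_2\approx-k_3$ is large, where $Q\simeq1/E_1E_2$. Its pole is that of $I\,M\!\int E_1^{-2}=\varepsilon I^2/2$. The values just found do satisfy $K=J-\varepsilon I^2/2$ at $n=2-\varepsilon$.

### 4.3. The counterterm and the RG functions

Put $v=\varepsilon I/2$. Equations (2.3), (4.1) and (4.3) give

$$U_{\rm eff}=U_0+\frac v\varepsilon b_1+v^2\left(\frac{\dot b_1}{2\varepsilon^2}+\frac{b_2}{2\varepsilon}\right)+\text{finite two-loop terms},\tag{4.4}$$

where all expressions are evaluated at $U_0$, and

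$$b_1=\frac{U''}{\sqrt{U'}},\qquad\dot b_1=\frac{U''''}{U'}-\frac{2U''U'''}{U'^2}+\frac{U''^3}{U'^3},\tag{4.5}$$

$$b_2=-\frac{1-\ell}2\,\frac{U''U'''}{U'^2}+\frac{4-3\ell}8\,\frac{U''^3}{U'^3}.$$

The double pole $\dot b_1$ is the variation of $b_1$ along itself, as renormalizability requires. Since $v=a\mu^{-\varepsilon}[1+O(\varepsilon)]$, all poles cancel for

$$U_0=U-\frac{a\mu^{-\varepsilon}}\varepsilon b_1+a^2\mu^{-2\varepsilon}\left(\frac{\dot b_1}{2\varepsilon^2}-\frac{b_2}{2\varepsilon}\right).\tag{4.6}$$

Differentiating (4.6) at fixed $U_0$ gives the two-loop RG equation:

$$\boxed{-\mu\partial_\mu U=a\mu^{-\varepsilon}\frac{U''}{\sqrt{U'}}+a^2\mu^{-2\varepsilon}\left[-\frac{1-\ell}2\,\frac{U''U'''}{U'^2}+\frac{4-3\ell}8\,\frac{U''^3}{U'^3}\right]}\tag{4.7}$$

Its first term is the result of [3]. All two-loop RG functions now follow from (3.3). For example,

$$\gamma_\parallel=a\left(g_3-\tfrac12g_2^2\right)+a^2\left[-\frac{1-\ell}2(g_3^2+g_2g_4)+\frac{20-17\ell}8g_2^2g_3-\frac{12-9\ell}8g_2^4\right],\tag{4.8}$$

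and, for odd $V$,

$$\beta_3=-\varepsilon g_3+a(3g_3^2-g_5)+a^2\left[2(1-\ell)g_3g_5-\left(\tfrac{27}4-6\ell\right)g_3^3\right].\tag{4.9}$$

## 5. Attractors and critical exponents

### 5.1. The surface of fixed points

Put $g_n=(\varepsilon/a)^{(n-1)/2}\hat g_n$. By (3.1) and (3.3), the equation $\beta_n=0$ becomes

$$\hat g_{n+2}=P_{n,0}(\hat g_2,\dots,\hat g_{n+1})+\sum_{j\ge1}\varepsilon^jP_{n,j}(\hat g),$$

where each $P_{n,j}$ is a polynomial in finitely many couplings. Given $\hat g_2$ and $\hat g_3$, induction on the power of $\varepsilon$, and then on $n$, determines all other couplings uniquely. Thus the two-dimensional surface exists to all orders.

The same triangular structure holds for the eigenvalue problem of the matrix $\partial\beta_n/\partial g_{n'}$. On unrestricted sequences, every complex number is an eigenvalue at every fixed point. The signs of eigenvalues therefore decide nothing until the behaviour of $U$ at large $h$ is specified.

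We turn to functions defined for all $h$. With $s=a\mu^{-\varepsilon}/\varepsilon$, equation (3.2) reads

$$\partial_sU=\sum_{p\ge1}(\varepsilon s)^{p-1}b_p[U].\tag{5.1}$$

A fixed point with $\gamma_\parallel^*=(2-4\vartheta)\varepsilon$ is a solution of the form

$$U'=s^{2-4\vartheta}w^2(z),\qquad z=hs^{-\vartheta}.$$

### 5.2. The leading order

At one loop, $u=U'$ obeys the fast diffusion equation

$$\partial_su=2\partial_h^2\sqrt u,\tag{5.2}$$

the counterpart of the logarithmic equation of [6]. The profile satisfies

$$w''+\vartheta zww'=(1-2\vartheta)w^2,\tag{5.3}$$

or, after one integration,

$$2w'=2w'(0)+(2-3\vartheta)\int_0^zw^2-\vartheta zw^2.\tag{5.4}$$

With $w(0)=1$, the coordinates on the surface are given by $\hat g_2=2w'(0)$ and $\hat g_3-\hat g_2^2/2=2-4\vartheta$. We call the fixed point *global* if $w$ is finite and positive on the whole line.

**Statement 1.** *Apart from the solution $w=(1+z^2/6)^{-1}$, which has $\vartheta=2/3$, the global fixed points form the connected region*

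$$\vartheta=\frac2{m+3},\qquad0<m<\infty,\qquad|w'(0)|\le c(m),\tag{5.5}$$

*where $0<c(m)<\infty$. For $|w'(0)|<c(m)$ one has $w^2\simeq A_\pm|z|^{m-1}$ as $z\to\pm\infty$, with $A_\pm>0$. For each $m$, every ratio $A_+/A_-$ occurs exactly once.*

Suppose first that $\vartheta\ge2/3$. By reflection we may take $w'(0)\le0$. Except for the stated solution, (5.4) bounds $w'$ above by a negative constant for $z\ge1$, so $w$ reaches zero.

If $\vartheta\le0$, take $w'(0)\ge0$. Then $w'\ge0$ and $w''\ge w^2$ for $z>0$, so $w$ blows up.

For $0<\vartheta<2/3$ we use the theory of Herrero and Pierre [13]; see also [14]. Equation (5.2) has a unique nonnegative strong solution for any nonnegative, locally integrable initial datum. Unless it vanishes identically, the solution is smooth and positive for $s>0$.

We also need their basic estimate. Let $\chi_R(h)=\chi^4(h/R)$, with $\chi$ a smooth cutoff. For two solutions, Kato's inequality and the Cauchy–Schwarz inequality give

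$$\frac d{ds}\int\chi_R(u-\tilde u)_+\le2\int|\chi_R''|\sqrt{(u-\tilde u)_+}\le CR^{-3/2}\left(\int\chi_R(u-\tilde u)_+\right)^{1/2}.\tag{5.6}$$

Letting $R\to\infty$ shows that $\int(u-\tilde u)_+$ does not increase.

The datum $A_\pm|h|^{m-1}$ is locally integrable and scale invariant. By uniqueness it generates a self-similar solution, that is, a global fixed point.

Conversely, take a global fixed point. For $\tilde u=0$, the bound (5.6) holds for the modulus of the derivative. Hence $u$ has bounded local mass and converges weakly to a measure as $s\to0$. By self-similarity, this measure is $A_\pm|h|^{m-1}dh$ with $A_\pm\ge0$. Thus $\int_0^zw^2=[A_+/m+o(1)]z^m$, and (5.4) becomes

$$2w'=\vartheta z\left[(A_++o(1))z^{m-1}-w^2\right].$$

If $A_+>0$, the curves $w^2=(A_+\pm\delta)z^{m-1}$ can be crossed only inwards at large $z$. The asymptotics of the integral forbids staying outside them, so $w^2\simeq A_+z^{m-1}$. If $A_+=0$, the local mass on $h>0$ tends to zero. The same holds on the left. The datum is therefore attained in $L^1_{\rm loc}$, and the solution is one of those already constructed.

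The symmetry $w\mapsto\lambda^2w(\lambda z)$ multiplies both amplitudes by $\lambda^{m+3}$. So normalized global solutions correspond one-to-one to ratios $A_+/A_-\in[0,\infty]$.

Finally, subtract two copies of (5.4) at a supposed first crossing. This shows that distinct normalized solutions cannot cross at $z\ne0$. A solution lying between two global ones is thus global, and the ratio is monotone in $w'(0)$. This gives the closed symmetric interval in (5.5) and proves Statement 1.

### 5.3. All orders

Fix $m>0$ and $A_\pm>0$, and set $\vartheta=2/(m+3)$ exactly. Substituting $U=s^{m\vartheta}W(z)$ into (5.1) gives

$$\sum_{p\ge1}\varepsilon^{p-1}b_p[W]+\vartheta(zW'-mW)=0.\tag{5.7}$$

The leading solution $W_0$ is a primitive of $w^2$, where $w$ is now scaled to have the amplitudes $A_\pm$. Let $S^\kappa$ be the class of smooth functions with $\phi^{(j)}=O(|z|^{\kappa-j})$ at infinity for all $j$.

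**Statement 2.** *Equation (5.7) has a unique formal solution $W=W_0+\sum_{j\ge1}\varepsilon^jW_j$ with $W_j\in S^0$ for all $j\ge1$. In particular, all corrections are bounded on the whole line.*

We begin with an elementary estimate. Since $zw$ grows like $z^{(m+1)/2}$, comparison with a power of $z$ shows that, as $z\to+\infty$,

$$\phi'+\vartheta zw\phi=O(z^\kappa)\quad\Longrightarrow\quad\phi=O\big(z^{\kappa-(m+1)/2}\big).\tag{5.8}$$

The same holds at $-\infty$. Applying (5.8) successively to (5.3) and its derivatives gives $w\in S^{(m-1)/2}$. Hence $W_0\in S^m$.

Next introduce

$$\mathcal L_q\phi=(\phi'/w)'+\vartheta(z\phi'-q\phi).$$

The linearization of the leading part of (5.7) is $\mathcal L_m$. We claim that

$$\mathcal L_q:S^\kappa\to S^\kappa\ \text{ is bijective for }\ 0\le\kappa<q.\tag{5.9}$$

Take $\Psi_\kappa=(R^2+z^2)^{\kappa/2}$. We have $|zw'|\le Cw$ and $1/w\le C(1+z^2)^{1/4}$, so $|(\Psi_\kappa'/w)'|\le CR^{-3/2}\Psi_\kappa$. For large $R$ this gives

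$$\mathcal L_q\Psi_\kappa\le-\tfrac12\vartheta(q-\kappa)\Psi_\kappa .$$

Given $F\in S^\kappa$, solve $\mathcal L_q\phi=F$ on growing intervals with zero boundary values. The maximum principle bounds these solutions by $C\Psi_\kappa$, and a subsequence converges to a solution on the line. Comparison with arbitrarily small multiples of $\Psi_{\kappa'}$, where $\kappa<\kappa'<q$, proves uniqueness.

To estimate derivatives, note that $\pi=\phi'/w$ satisfies $\pi'+\vartheta zw\pi=F+q\vartheta\phi$. Applying (5.8) to this equation and its successive derivatives gives $\phi^{(j)}=O(|z|^{\kappa-j})$. This proves (5.9).

By (3.1), the $i$-th variation of $b_p$ at $W_0$, in directions belonging to $S^{\kappa_1},\dots,S^{\kappa_i}$, belongs to $S^\kappa$ with

$$\kappa=m-\frac{p(m+3)}2+\sum_{j=1}^i(\kappa_j-m).\tag{5.10}$$

At order $\varepsilon^j$, equation (5.7) reads $\mathcal L_mW_j=F_j$. Each term of $F_j$ either has $p\ge2$, or has $p=1$ and at least two earlier corrections as directions. By induction these directions lie in $S^0$, so (5.10) is negative in both cases. Thus $F_j\in S^0$, and (5.9) proves Statement 2.

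The corrections change neither the power $m$ nor the amplitudes. By (3.1), the counterterms do not change them either, so $m$ is the exponent of the bare function. Inserting $\gamma_\parallel^*=(2-4\vartheta)\varepsilon$ into the exact relations of [3], we obtain, to all orders,

$$\Delta_h=-\frac{2\varepsilon}{m+3},\qquad\Delta_\parallel=1+\frac{m-1}{m+3}\,\varepsilon,\qquad\Delta_\omega=2.\tag{5.11}$$

The roughness exponent is $-\Delta_h$.

Other universal quantities do receive corrections. For the cubic model of [1, 2] we have $m=3$ and $\gamma_\parallel^*=2\varepsilon/3$. Equations (4.8) and (4.9) give

$$ag_{3*}=\tfrac23\varepsilon+\tfrac29(1-\ell)\varepsilon^2+\dots,\qquad a^2g_{5*}=\tfrac23\varepsilon^2-\tfrac29(2-\ell)\varepsilon^3+\dots$$

Choosing $\mu$ so that $a\mu^{-\varepsilon}=v$ makes $U_{\rm eff}$ equal to $U$ up to finite two-loop terms. We thus find the amplitude ratio

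$$\left.\frac{U_{\rm eff}'\,U_{\rm eff}^{(5)}}{(U_{\rm eff}''')^2}\right|_{\rho=0}=\frac32-\left(2-\frac32\ln\frac43\right)\varepsilon+O(\varepsilon^2).\tag{5.12}$$

### 5.4. IR stability

We define stability exponents by $\delta W\propto\mu^\omega$, so that $\operatorname{Re}\omega>0$ means IR attraction.

**Statement 3.** *Consider the fixed point with parameters $m>0$ and $A_\pm>0$.*

*(a) Under the one-loop flow, every smooth positive $U'$ with $U'/|h|^{m-1}\to A_\pm$ is attracted to it, in the sense that $g_n\to g_{n*}$ for all $n$.*

*(b) For every $q>0$ and all $B_\pm$, not both zero, there is an eigenfunction with asymptotics $B_\pm|z|^q$. To all orders, its eigenvalue is*

$$\omega_q=\frac{2(m-q)}{m+3}\,\varepsilon.\tag{5.13}$$

*(c) Every eigenfunction that is $O(|z|^q)$, with $0\le q<m$, has $\operatorname{Re}\omega\ge\omega_q>0$ at leading order.*

For (a), shift $s$ so that the flow starts at $s=0$. The initial function lies between $(1\mp\delta)A_\pm|h|^{m-1}$ up to integrable errors. By (5.6), the integrals of these errors do not grow. In the variable $z$ they therefore decay like $s^{-m\vartheta}$. Letting $\delta\to0$ gives convergence to $w^2$ in $L^1_{\rm loc}$.

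The initial function also lies between the profiles $\lambda^4w^2(\lambda h)$ with small and with large $\lambda$. By comparison, the rescaled solution stays locally bounded above and away from zero. Interior parabolic regularity [15] then gives convergence of all derivatives.

For (b), the leading equation is $\mathcal L_q\phi_0=0$. Choose a smooth $\phi_\infty$ equal to $B_\pm|z|^q$ for $\pm z\ge1$. Then $\mathcal L_q\phi_\infty\in S^\kappa$, where $\kappa=\max\{0,\,q-(m+3)/2\}<q$. By (5.9), $\phi_\infty$ can be corrected to a solution by an element of $S^\kappa$.

Keep $\omega=\omega_q$ in the higher orders. They have the form $\mathcal L_q\phi_j=F_j$, and $F_j\in S^\kappa$ by (5.10). Each is solvable in $S^\kappa$, so neither the eigenvalue nor the asymptotics changes.

For (c), put $q'=m-\operatorname{Re}\omega/(\vartheta\varepsilon)$. The modulus of the leading-order eigenfunction satisfies $\mathcal L_{q'}|\phi|\ge0$ wherever $\phi\neq0$. If $q'>q$, the uniqueness argument for (5.9) forces $\phi=0$. This proves Statement 3.

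Thus perturbations with a lower power than $|h|^m$ are irrelevant, and those with a higher power are relevant. For the cubic model, the term $\nu_\parallel h$ has the correction exponent $2\varepsilon/3$.

## 6. The RG equation outside perturbation theory

The expansions used so far are formal. We now prove that they describe the stochastic equation in the physical dimension.

Take $d=2$ and $\nu_\perp=\nu_\parallel=1$. Replace $f$ by $\eta f_E$, where $f_E$ retains the modes with $-\ln|k_\perp|$ in a bounded set $E$. Small $\eta$ reproduces the counting $g_n\sim\eta^{n-1}$.

Let $\mathcal T_EU(\rho)$ be the mean of $U(h)$ in the stationary state with $\langle h\rangle=\rho$. By scale invariance, $\mathcal T_E$ does not change when $E$ is translated. Write $\mathcal T_l=\mathcal T_{[0,l]}$ and $U_l=\mathcal T_lU$. The $p$-loop term of $U_l$ has type $p$ and size $(\eta^2l)^p$, so ordinary perturbation theory gives no control at $l\sim\eta^{-2}$.

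Put $\Lambda=\ln^2\eta$ and $\delta=\eta^2\Lambda$. Let $\Phi_N$ be the $N$-loop truncation of the formal series

$$\mathcal T_{(N^2+1)\Lambda}\circ\mathcal T_{N^2\Lambda}^{-1}.$$

This is the perturbative RG step of length $\Lambda$. It is a local expression in the derivatives of its argument, and it does not depend on the bare function.

**Theorem.** *For every $N\ge1$ there is $\lambda_N>0$ with the following property. Let $V$ be smooth with bounded derivatives, and let $\sup|V'|\le\lambda_N$. For every $T>0$ there is $C$ such that, for small $\eta$,*

$$\sup_\rho\big|U_{l+\Lambda}(\rho)-\Phi_N[U_l](\rho)\big|\le C\delta^{N+1}\qquad\text{whenever }N^2\Lambda\le l\le T\eta^{-2}.\tag{6.1}$$

The map $\Phi_N$ is identified by standard perturbative renormalization theory [11], which the proof does not use. Up to terms exponentially small in $\Lambda$, it is the step of an equation of the form (3.2), with $\varepsilon=0$ and $a$ replaced by $a\eta^2$.

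The present cutoff differs from minimal subtraction by a finite renormalization. By (3.1), the one-loop part of that renormalization is a multiple of $b_1$. It commutes with the one-loop flow, so $b_1$ and $b_2$ are unchanged. For $N=2$, (6.1) therefore reads

$$U_{l+\Lambda}=U_l+a\delta\,b_1+\tfrac12a^2\delta^2\,\dot b_1+a^2\eta^2\delta\,b_2+O(\delta^3),\tag{6.2}$$

with the right-hand side evaluated at $U_l$. The two-loop term is larger than the remainder by the factor $1/(\eta^2\Lambda^2)$.

In the proof, estimates of functions of $\rho$ are uniform in $\rho$. They also hold for as many $\rho$-derivatives as are needed, a number bounded in terms of $N$.

### 6.1. Smooth dependence on the noise

Regard stationary fields as random variables on which translations act, and let $\|\cdot\|_p$ be the probabilistic $L^p$ norm. Let $\mathcal R$ be the operator with multiplier

$$R=-\frac{k_\parallel^2}{k^2-i\omega},\qquad R(0)=0.$$

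This multiplier is bounded by one, smooth away from the origin, and invariant under parabolic dilations. By the Marcinkiewicz theorem and transference [16, 17], $\mathcal R$ is bounded on $L^p$ for $1<p<\infty$.

The stationary problem is

$$h=\rho+\eta g_E+\mathcal RV(h).\tag{6.3}$$

Here $g_E$ is Gaussian, with spectral density $2/(\omega^2+k^4)$ on the retained modes and with variance $2a|E|$.

Choose a large $p_N$, and take $\lambda_N$ so that $\lambda_N\|\mathcal R\|_p\le1/20$ for $2\le p\le p_N$. Then (6.3) is solved by contraction. The solution is a Lipschitz function of the input $\rho+\eta g_E$ in each of these norms.

Add $\sum\theta_iG_i$ to the input and differentiate in the $\theta_i$. The operator $1-\mathcal RV'(h)$ maps a first derivative of $h$ to $G_i$. It maps a higher derivative to $\mathcal R$ of a sum of products of lower derivatives, with bounded coefficients. Induction and Hölder's inequality, applied first to difference quotients, give

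$$\|\partial_{\theta_1}\cdots\partial_{\theta_j}h\|_{p_N/j}\le C\prod_{i=1}^j\|G_i\|_{p_N},\qquad j\le p_N/4,\tag{6.4}$$

with $C$ independent of $E$ and $\rho$.

Taking $G_i=1$ shows that $\mathcal T_EU$ has bounded derivatives, uniformly in $E$, and that $|(\mathcal T_EU)'-1|\le2\sup|V'|$.

Next, $\langle U(h)\rangle$ is even in the amplitude of each independent part of the noise. If $|E|=O(\Lambda)$, then $\|\eta g_E\|_p=O(\delta^{1/2})$. By (6.4), $\mathcal T_EU$ then differs from its $N$-loop polynomial by $O(\delta^{N+1})$.

Finally, let $\Delta_i$ denote the change caused by switching on the noise in the $i$-th of several disjoint blocks of length $\Lambda$. Evenness and (6.4) give

$$\Delta_1\cdots\Delta_j\langle U(h)\rangle=O(\delta^j),\tag{6.5}$$

whatever noise is present outside these blocks.

### 6.2. Decoupling across a gap

Removing a short range of scales in order to separate the others is an idea used in [9, 10]. Here we need a very accurate version. Suppose that $|E_1|=O(\eta^{-2})$, $|E_2|=O(\Lambda)$, and $E_2$ lies at least $\Lambda$ to the right of $E_1$. We claim that

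$$\mathcal T_{E_1\cup E_2}U=\mathcal T_{E_2}\mathcal T_{E_1}U+O(e^{-c\Lambda}).\tag{6.6}$$

Translate the sets so that $|k_\perp|\ge1$ on $E_1$ and $|k_\perp|\le e^{-\Lambda}$ on $E_2$. Let $h_1(r)$ solve (6.3) with noise in $E_1$ and mean $r$. Put

$$\bar V(r)=\langle V(h_1(r))\rangle,\qquad Y(r)=V(h_1(r))-\bar V(r).$$

The field $Y(r)$ is bounded in $L^2$ and Lipschitz in $r$. Let $H$ solve $H=\rho+\eta g_{E_2}+\mathcal R\bar V(H)$. It is independent of $h_1$.

The field $\tilde h=h_1(H)$ has $\langle U(\tilde h)\rangle=\mathcal T_{E_2}\mathcal T_{E_1}U(\rho)$. It satisfies (6.3) for $E_1\cup E_2$ up to the residual

$$(\mathcal RY(r))\big|_{r=H}-\mathcal R\big(Y(H)\big).\tag{6.7}$$

By the contraction property, it is enough to bound (6.7) in $L^2$. Put $\zeta=e^{-\Lambda/16}$, and use the parabolic norm $|\mathbf p|=|\omega|^{1/2}+|k|$.

First, $Y(r)$ has bounded spectral density. Indeed, a shift $\dot f\in L^2(\mathbb R^3)$ of the noise changes $h_1$, to first order, by

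$$\dot h=\eta\dot g+\mathcal R\big(V'(h_1)\dot h\big).$$

Since $|k_\perp|\ge1$ on $E_1$, we have $\|\dot h\|\le C\|\dot g\|\le C\|\dot f\|$ in $L^2(\mathbb R^3)$. The Gaussian Poincaré inequality then gives $\operatorname{Var}\int\varphi\,Y(r)\le C\int\varphi^2$ for every test function $\varphi$. To justify the differentiation, one uses Picard iterates with $R$ smoothly cut off at zero and infinity, and then passes to the limit. Consequently, the spectral mass of $Y(r)$ in $|\mathbf p|<\zeta^4$ is $O(\zeta^{16})$.

Second, $H$ varies slowly. From its spectral density, the mean square increment of $g_{E_2}$ over parabolic distances up to $\zeta^{-8}$ is $O(e^{-\Lambda}\zeta^{-8})=O(\zeta^8)$. The same bound holds for $H$, because a translate of $H$ solves the equation with translated input.

Let $\chi_j$ be the piecewise linear hat functions with nodes $r_j=\rho+j\zeta$, $|j|\le\zeta^{-2}$. The mean square increments of $\chi_j(H)$ over the same distances are $O(\zeta^6)$. Averaging over the displacement shows that its spectral mass in $|\mathbf p'|>\zeta^8$ is $O(\zeta^6)$.

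Now replace $Y(r)$ in (6.7) by $\sum_j\chi_j(r)Y(r_j)$. By independence, the Lipschitz bound, and Chebyshev's inequality for $|H-\rho|>1/\zeta$, this costs $O(\zeta)$ in $L^2$. By independence again, the squared norm of the $j$-th term is

$$\iint|R(\mathbf p+\mathbf p')-R(\mathbf p)|^2\,d\sigma_j(\mathbf p)\,d\sigma_j'(\mathbf p'),$$

where $\sigma_j$ and $\sigma_j'$ are the spectral measures of $Y(r_j)$ and $\chi_j(H)$.

The difference of multipliers is at most $C\min(1,|\mathbf p'|/|\mathbf p|)$. With the two spectral estimates, the integral is $O(\zeta^{16}+\zeta^6+\zeta^8)$. There are $O(\zeta^{-2})$ terms, each of norm $O(\zeta^3)$, so (6.7) is $O(\zeta)$.

This proves (6.6) in the supremum norm. Interpolation with the bounds on higher derivatives extends it to $\rho$-derivatives. The error is smaller than every power of $\eta$.

### 6.3. A closed recursion

Let $u_j=U_{l+j\Lambda}$, and let block $j$ be the interval $(l+(j-1)\Lambda,\,l+j\Lambda]$. Let $\Pi_j$ switch off the noise in this block, so that $\Delta_j=1-\Pi_j$. Apply to $u_j$ the telescoping identity

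$$1=\Pi_j+\sum_{i=1}^N\Pi_{j-i}\,\Delta_{j-i+1}\cdots\Delta_j+\Delta_{j-N}\cdots\Delta_j .$$

The first term gives $u_{j-1}$. The last is $O(\delta^{N+1})$ by (6.5).

In the $i$-th term of the sum, block $j-i$ is empty. By (6.6), all the noise to the left of it can be removed if $U$ is replaced by $u_{j-i-1}$. At most $N$ blocks then remain, and perturbation theory applies to them. Hence

$$u_j=u_{j-1}+\sum_{i=1}^N\mathcal E_i[u_{j-i-1}]+O(\delta^{N+1}),\qquad N+1-N^2\le j\le1.\tag{6.8}$$

Each $\mathcal E_i$ is a sum of expressions of types $1,\dots,N$ with coefficients $O(\delta)$. It does not depend on $j$, $l$ or the bare function.

It remains to reduce (6.8) to a single step, as is done for multistep difference schemes [18]. Let $\tilde U$ be the $N$-loop truncation of $\mathcal T_{N^2\Lambda}^{-1}U_l$. Since $\tilde U=U_l+O(\delta)$, the preceding estimates apply to it. Put $\tilde u_j=\mathcal T_{(N^2+j)\Lambda}\tilde U$. This sequence also satisfies (6.8), and by section 6.1,

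$$\tilde u_0=u_0+O(\delta^{N+1}),\qquad\tilde u_1=\Phi_N[U_l]+O(\delta^{N+1}).$$

Let $D_t=\max_{-t\le j\le1}\|u_j-\tilde u_j\|$. Subtract the two recursions and sum outwards from $j=0$. This gives

$$D_t\le C\delta\,D_{t+N}+C\delta^{N+1},\qquad0\le t\le N^2-N,$$

where the norm on the right involves $2N$ more derivatives. By (6.5), $D_{N^2}=O(\delta)$. After $N$ iterations we obtain $D_0=O(\delta^{N+1})$, which is (6.1). This completes the proof.

## 7. Conclusion

We have carried the RG analysis of the erosion model to two loops explicitly, and to all orders for its fixed points. The surface found in [3] is not an artefact of the one-loop approximation.

Its globally defined part is the region (5.5), together with one exceptional solution. Each interior point of that region is IR attractive within its own large-field class, with the exponents (5.11) and (5.13). The nonuniversality of the exponents is thus a dependence on a single property of the bare model, the power $m$.

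The region is connected, so this model does not have the two separate attractive regions suggested in [3] as an explanation of the measured roughness exponents. At $d=2$ the roughness exponent vanishes, in agreement with [5].

The all-order statements of section 5 concern formal series in $\varepsilon$, and we make no claim about their convergence. The theorem of section 6 concerns the stochastic equation itself, but it requires weak noise and small $\sup|V'|$. It therefore does not cover the fixed points with $m\ne1$. Extending it to them would require a substitute for the estimate (6.4). A two-loop calculation for static noise, where the roughness exponent at $d=2$ is nonzero, also remains to be done.

## References

[1] R. Pastor-Satorras and D. H. Rothman, *Phys. Rev. Lett.* **80**, 4349 (1998).

[2] R. Pastor-Satorras and D. H. Rothman, *J. Stat. Phys.* **93**, 477 (1998).

[3] N. V. Antonov and P. I. Kakin, Scaling in erosion of landscapes: renormalization group analysis of a model with infinitely many couplings, arXiv:1602.00432.

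[4] N. V. Antonov and A. N. Vasil'ev, *JETP* **81**, 485 (1995).

[5] C. Duclut and B. Delamotte, Nonuniversality in the erosion of tilted landscapes, arXiv:1705.05294.

[6] M. Bernard, A. A. Fedorenko, P. Le Doussal and A. Rosso, The stochastic porous medium equation in one dimension, arXiv:2501.10975.

[7] N. V. Antonov and P. I. Kakin, Scaling in erosion of landscapes: renormalization group analysis of a model with turbulent mixing, arXiv:1608.02387.

[8] N. V. Antonov *et al.*, Field theoretic renormalization group in an infinite-dimensional model of random surface growth in random environment, arXiv:2407.13783.

[9] A. Dunlap and Y. Gu, A forward-backward SDE from the 2D nonlinear stochastic heat equation, arXiv:2010.03541.

[10] A. Dunlap and C. Graham, Renormalization flow for the 2D nonlinear stochastic heat equation: pointwise statistics and universality, arXiv:2308.11850.

[11] J. Zinn-Justin, *Quantum Field Theory and Critical Phenomena* (Clarendon, Oxford, 1989).

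[12] A. N. Vasil'ev, *The Field Theoretic Renormalization Group in Critical Behavior Theory and Stochastic Dynamics* (Chapman & Hall/CRC, 2004).

[13] M. A. Herrero and M. Pierre, *Trans. Amer. Math. Soc.* **291**, 145 (1985).

[14] J. L. Vázquez, *Smoothing and Decay Estimates for Nonlinear Diffusion Equations* (Oxford University Press, 2006).

[15] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, 1968).

[16] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970).

[17] R. R. Coifman and G. Weiss, *Transference Methods in Analysis* (AMS, 1977).

[18] U. Kirchgraber, *Numer. Math.* **48**, 85 (1986).
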